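\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\MM}{\mathbb M}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Channels with cost constraints:\\ constant term and optimality of random coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithm of the maximum code size to within $o(1)$ for a class of discrete memoryless channels with cost constraints, which we call rigid. On a rigid channel, no code is larger than the best random code by more than a factor $1+o(1)$. In the nonlattice case, the meta-converse overshoots by exactly Euler's constant. For every input alphabet, a channel drawn at random is rigid with probability tending to one as the output alphabet grows. Every channel whose optimal input uses two letters and whose likelihood ratio takes at least four values is also rigid. The converse shows that, in any code, the codewords competing for an output are asymptotically independent or nearly identical. The binary symmetric channel is not covered.
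\end{abstract}

\section{Introduction}
We study $M^\star(n,\epsilon,\beta)$, the largest size of a code of blocklength $n$ and average error probability $\epsilon\in(0,1)$ whose codewords have cost at most $\beta$. Our question is whether a carefully designed code can carry even a fraction of a bit more than a random one.

For the discrete memoryless channel (DMC), the term of order $\sqrt n$ in $\log M^\star$ goes back to Strassen \cite{strassen}; see Polyanskiy, Poor and Verd\'u \cite{ppv}, and Hayashi \cite{hayashi} for the case with cost. Tomamichel and Tan \cite{tt} bounded the next term by $\frac12\log n$ for most DMCs, and Altu\u{g} and Wagner \cite{aw} treated singular channels. Kostina and Verd\'u \cite{kv} showed that, for a unique optimal input and positive dispersion,
\begin{equation}
\log M^\star=nC(\beta)-\sqrt{nV(\beta)}\,Q^{-1}(\epsilon)+O(\log n),\label{eq:kv}
\end{equation}
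with remainder at most $\frac12\log n+O(1)$.

The constant term has only been bracketed. Moulin \cite{moulin} obtained upper and lower bounds that are one nat apart for weakly symmetric channels, and typically a few nats apart for others. For the Gaussian channel, Taricco \cite{taricco} narrowed the gap to Euler's constant $\gamma\approx0.577$ by evaluating random coding exactly. He also reports a draft that lowers the converse for equal-energy codes by about $0.05$ nat. The upper bounds of \cite{kv,moulin,taricco} are instances of the meta-converse \cite{ppv}. That bound is attained by non-signaling codes \cite{matthews}, so it cannot detect the loss caused by overlaps between codewords.

We give a converse that accounts for this loss exactly. For the channels defined in Section~\ref{sec:rigid},
\begin{equation}
\log M^\star=\log M_\rc+o(1),\label{eq:intro}
\end{equation}
where $M_\rc$ is the size achieved by the best ensemble of independent codewords. For nonlattice channels, \eqref{eq:intro} lies $\gamma$ nats below the meta-converse. The input alphabet and the cost function are arbitrary, and no symmetry is assumed. We do not obtain \eqref{eq:intro} for all DMCs; Remark~\ref{rem:open} describes what is missing.

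The proof regards the log-likelihoods of the codewords as particles that move when output symbols are changed. Independent particles are known to equilibrate to mixed Poisson processes \cite{liggett,ra}. The work here is to prove independence for an arbitrary code. For this we borrow the cavity method \cite{mpv}, which appears in coding theory as extrinsic information \cite{mmru}. We also use the principle that a function with small fluctuations must have an unstable gradient \cite{chatterjee}.

Section~\ref{sec:rigid} defines rigid channels and gives sufficient conditions for rigidity. Section~\ref{sec:bounds} puts the random coding bound and the meta-converse in a common form. Section~\ref{sec:asymptotic} contains the new converse and the constant term. Logarithms are natural.

\section{Rigid channels}
\label{sec:rigid}
Fix a channel $W$ from a finite set $\A$ to a finite set $\B$, a cost function $\mathsf b\colon\A\to[0,\infty)$, and $\beta>\min\mathsf b$. Let $P$ achieve the capacity-cost function $C(\beta)>0$. Denote its support by $\A^\star$ and its output distribution by $P_{\mathsf Y^\star}$. For $u\in\B$ and a distribution $\mu$ on $\A$, write
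\begin{gather}
w_u(a)=\frac{W(u|a)}{P_{\mathsf Y^\star}(u)},\qquad \Phi_u(a)=P(a)w_u(a),\\
\ip{\mu}{w_u}=\sum_a\mu(a)w_u(a).
\end{gather}
Thus $\Phi_u$ is the posterior given $u$, and $\ip P{w_u}=1$. Let $\B_+$ be the set of outputs reachable from every input, and let $\delta_a$ be the point mass at $a$.

\begin{defn}[Rigid channel]\label{def:rigid}
The channel is rigid if there is a set $\B_0\subseteq\B_+$ with the following two properties for every $a\in\A^\star$.
\begin{enumerate}[a)]
\item $w_u(a)$ is not constant in $u\in\B_0$.
\item There are reals $c_{a,u}$ with $\sum_{u\in\B_0}c_{a,u}=0$ such that
\begin{equation}
g_a(\mu)=\sum_{u\in\B_0}c_{a,u}\log\ip\mu{w_u}
\end{equation}
vanishes at $\delta_a$ and is positive at every distribution on $\A^\star$ other than $\delta_a$ and $P$.
\end{enumerate}
\end{defn}

Note that $g_a(P)=0$ automatically. The two zeros of $g_a$ correspond to a competitor that copies the transmitted letter $a$, and to one that is independent of it. We call $W(u|\cdot)/\sum_aW(u|a)$ the \emph{normalized column} of $u$.

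\begin{thm}\label{thm:rigid}
\begin{enumerate}[a)]
\item If $\A^\star=\{a,a'\}$ and $W(u|a)/W(u|a')$ takes at least four values on $\B_+$, the channel is rigid.
\item Fix $\A$, a number $C_0>0$, and a nonempty open set $\mathcal U$ of positive distributions on $\A$. There is $\delta>0$ such that every channel with $C(\beta)\ge C_0$ whose normalized columns come within $\delta$ of each point of $\mathcal U$ is rigid.
\end{enumerate}
\end{thm}
\begin{proof}
Appendix~\ref{appx:rigid}.
\end{proof}

\begin{example}[Random channels]\label{ex:random}
Fix $\A$ with $|\A|\ge2$, $\mathsf b$ and $\beta$, and draw the rows of $W$ independently and uniformly from the distributions on $\B$. Let $|\B|\to\infty$. With probability tending to one, the normalized columns are $\delta$-dense and $C(\beta)$ stays bounded away from zero. The rows are then linearly independent, so $P$ is unique, and the channel is rigid by Theorem~\ref{thm:rigid}b).
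\end{example}

\begin{example}[Low cost]
Let $W$ be positive and let $0$ be the only letter of zero cost. Suppose that $D(W(\cdot|a)\|W(\cdot|0))/\mathsf b(a)$ has a unique maximizer $a^\star$. As $\beta\to0$, the slope $C'(\beta)$ tends to that maximum \cite{verdu} and $P_{\mathsf Y^\star}\to W(\cdot|0)$. The Kuhn--Tucker conditions then force $\A^\star=\{0,a^\star\}$. If $W(u|a^\star)/W(u|0)$ takes at least four values, the channel is therefore rigid for all small $\beta$, whatever the size of $\A$.
\end{example}

\section{Nonasymptotic bounds}
\label{sec:bounds}
A word $x\in\A^n$ is \emph{admissible} if $\frac1n\sum_j\mathsf b(x_j)\le\beta$. A code is a list of admissible words $x_1,\dots,x_M$, repetitions allowed. Its probability of correct maximum-likelihood decoding is
\begin{equation}
P_{\rm c}=\frac1M\sum_y\int_0^\infty 1\Big\{\max_mW^n(y|x_m)>s\Big\}\,ds.\label{eq:pc}
\end{equation}
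For a distribution $\pi$ on admissible words and a real $M\ge1$, define
\begin{equation}
S_f(\pi,M)=\frac1M\sum_y\int_0^\infty f\big(M\pi\{x\colon W^n(y|x)>s\}\big)ds.
\end{equation}
We write $S_\rc$ when $f(\lambda)=1-e^{-\lambda}$ and $S_\mc$ when $f(\lambda)=\min\{\lambda,1\}$. The following bounds are known; cf. \cite{matthews,bf}.

\begin{thm}\label{thm:bounds}
Every code satisfies $P_{\rm c}\le S_\mc(\pi,M)$, where $\pi$ is its empirical distribution. For every $\pi$ and integer $M$, some code satisfies $P_{\rm c}\ge S_\rc(\pi,M)$.
\end{thm}
\begin{proof}
For the first claim, apply the union bound in \eqref{eq:pc}. For the second, draw the codewords independently from $\pi$ and use $(1-p)^M\le e^{-Mp}$.
\end{proof}

Let $M_\rc$ and $M_\mc$ be the largest $M$ for which $\max_\pi S_\rc$ and $\max_\pi S_\mc$, respectively, are at least $1-\epsilon$. Then
\begin{equation}
\lfloor M_\rc\rfloor\le M^\star(n,\epsilon,\beta)\le M_\mc,\label{eq:sandwich}
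\end{equation}
and $M_\mc$ is the meta-converse optimized over input and output distributions \cite{matthews}. Both functionals are nonincreasing in $M$, concave in $\pi$, and invariant under permutations of the coordinates. The maxima are therefore attained by permutation-invariant $\pi$.

\section{Asymptotic analysis}
\label{sec:asymptotic}
\subsection{Assumptions}
We fix the channel, $\beta$ and $\epsilon$, and assume the following.
\begin{enumerate}[(i)]
\item The channel is stationary and memoryless, the alphabets are finite, and every output is reachable from some input.
\item $\beta>\min\mathsf b$, $C(\beta)>0$, and $P$ is unique.
\item The channel is rigid.
\end{enumerate}

\subsection{Poisson converse}
Call an admissible word \emph{regular} if its type is within $\eta_n=n^{-1/4}\log n$ of $P$. Lemma~\ref{lem:regular} in Appendix~\ref{appx:aux} shows that other words can be ignored. Let $\pi$ be a permutation-invariant distribution on regular words. Let $(X,Y)$ be distributed according to $\pi W^n$, and let $q$ be the law of $Y$. Define the \emph{height} and the \emph{intensity}
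\begin{align}
h(x,y)&=\log\frac{W^n(y|x)}{q(y)}-\log M+\frac12\log n,\\
\lambda_t(y)&=M\pi\{x\colon h(x,y)>t\}.
\end{align}
A change of variable gives
\begin{equation}
S_f(\pi,M)=\frac1{\sqrt n}\int_{\mathbb R}e^t\,\E{f(\lambda_t(Y))}dt.\label{eq:Sint}
\end{equation}

Given a code with regular codewords, take $\pi$ to be the law of a uniformly chosen codeword with randomly permuted coordinates, and write $h_m(y)=h(x_m,y)$. Then $\lambda_t(y)$ is the average of $\#\{m\colon h_m>t\}$ over the type class of $y$, and
\begin{equation}
P_{\rm c}=\frac1{\sqrt n}\int_{\mathbb R}e^t\,\Prob{\max_mh_m(Y)>t}dt.\label{eq:Pint}
\end{equation}
Here $Y\sim q$ is the symmetrized output, not the output of the code itself.

\begin{thm}[Converse]\label{thm:poisson}
For every sequence of codes with regular codewords and every $t\in\mathbb R$,
\begin{equation}
\Prob{\max_mh_m(Y)\le t}\ge\E{e^{-\lambda_t(Y)}}-o(1).\label{eq:void}
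\end{equation}
Consequently, $P_{\rm c}\le S_\rc(\pi,M)+o(n^{-1/2})$.
\end{thm}
\begin{proof}
Appendix~\ref{appx:pairs} uses rigidity to show that two codewords of bounded height are either nearly equal or conditionally independent given the output. Appendix~\ref{appx:poisson} upgrades pairwise independence to joint independence. It then obtains \eqref{eq:void} by changing a large fixed number of output symbols and applying Jensen's inequality.
\end{proof}

\subsection{Constant term}
Consider the numbers
\begin{equation}
\log\frac{W(u|a)W(v|a')}{W(v|a)W(u|a')},\quad a,a'\in\A^\star,\ u,v\in\B_+.\label{eq:cross}
\end{equation}
The channel is \emph{nonlattice} if they generate a dense subgroup of $\mathbb R$. This holds almost surely in Example~\ref{ex:random}.

\begin{thm}\label{thm:main}
Under assumptions (i)--(iii),
\begin{equation}
\log M^\star(n,\epsilon,\beta)=\log M_\rc+o(1).\label{eq:main1}
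\end{equation}
If the channel is also nonlattice, then
\begin{equation}
\log M^\star(n,\epsilon,\beta)=\log M_\mc-\gamma+o(1).\label{eq:main2}
\end{equation}
\end{thm}
\begin{proof}
Appendix~\ref{appx:main}.
\end{proof}

For symmetric channels the optimal ensemble is known, and the constant is explicit.

\begin{cor}\label{cor:sym}
Consider a nonlattice binary-input symmetric DMC with positive entries and no cost constraint. Let $C$, $V$ and $\mu_3$ be the mean, variance and third central moment of the information density $\imath(\mathsf X;\mathsf Y)$ for equiprobable $\mathsf X$. Let $V_{\rm r}=\E{{\rm Var}[\imath(\mathsf X;\mathsf Y)|\mathsf Y]}$ and $z=Q^{-1}(\epsilon)$. Then
\begin{align}
\log M^\star={}&nC-\sqrt{nV}\,z+\frac12\log(2\pi nV_{\rm r})\notag\\
&+\left(\frac{\mu_3}{6V}+\frac{V_{\rm r}}{2V}\right)(z^2-1)+\frac12-\gamma+o(1).
\end{align}
\end{cor}
\begin{proof}
Appendix~\ref{appx:main}.
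\end{proof}

\begin{remark}\label{rem:open}
Channels with two or three outputs, including the binary symmetric channel, are not rigid, and our proof does not decide \eqref{eq:intro} for them. Property b) of Definition~\ref{def:rigid} is used only in Lemma~\ref{lem:pairs}. Hence, on any positive DMC satisfying (i) and (ii), a sequence of codes can beat random coding only if it violates the conclusion of that lemma.
\end{remark}

\section{Conclusion}
On rigid channels, the gap between random coding and the meta-converse is entirely a deficiency of the meta-converse. In the nonlattice case it equals $\gamma$ nats, regardless of the channel, the cost and the error probability. To extend Theorem~\ref{thm:main} to all positive DMCs with a unique optimal input, it would suffice to prove Lemma~\ref{lem:pairs} without rigidity.

\appendices
\section{Proof of Theorem \ref{thm:rigid}}
\label{appx:rigid}
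\emph{Part a).} Let $\B_0$ consist of four outputs with distinct likelihood ratios, so that the numbers $d_u=w_u(a)-1$ are distinct. Write $\mu=P+s(\delta_a-P)$, so that $\ip\mu{w_u}=1+sd_u$. Choose $c\ne0$ solving the three linear equations
\begin{equation}
\sum_uc_u=\sum_uc_ud_u=\sum_uc_u\log(1+d_u)=0.
\end{equation}
Then $g(s)=\sum_uc_u\log(1+sd_u)$ satisfies $g(0)=g'(0)=g(1)=0$, and
\begin{equation}
sg'(s)=-\sum_u\frac{c_u}{1+sd_u}=\frac{N(s)}{\prod_u(1+sd_u)},
\end{equation}
where $N$ is a nonzero polynomial of degree at most three. It has a double zero at $0$ and, by Rolle's theorem, a zero $s_1\in(0,1)$. So $g'$ has only the simple zeros $0$ and $s_1$. It follows that $g$ has one sign on its domain and vanishes only at $0$ and $1$. Replace $c$ by $-c$ if necessary.

\emph{Part b).} Since $H(P)\ge C_0$, the distribution $P$ lies in a compact set containing no point mass. It suffices to find a construction, for fixed $P$ and $a$, that survives small perturbations of $P$ and of the columns.

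For $\omega\in\mathcal U$, let $\ell_\omega(\mu)=\log(\ip\mu\omega/\ip P\omega)$. This equals $\log\ip\mu{w_u}$ when $\omega$ is the normalized column of $u$. Fix $\omega_0\in\mathcal U$, and let $\mathcal L$ be the span of the differences $\ell_\omega-\ell_{\omega_0}$. Use the coordinates $\xi\propto\mu\omega_0$ on the simplex of distributions on $\A$. They fix the vertices and send $P$ to some $\xi_0$.

If $\ip{\xi_0}f=0$ and $\omega\propto\omega_0(1+sf)$, then
\begin{equation}
\ell_\omega-\ell_{\omega_0}=\log(1+s\ip{\xi-\xi_0}f).
\end{equation}
Differentiating in $s$ shows that the $C^2$-closure of $\mathcal L$ contains all powers of $\ip{\xi-\xi_0}f$. Hence it contains every polynomial in $\xi$ that vanishes at $\xi_0$.

Call a function \emph{adapted} if it vanishes with its gradient at $P$ and vanishes at $\delta_a$. The cubic
\begin{equation}
G=|\xi-\xi_0|^2(1-\xi(a))
\end{equation}
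is adapted. It has a positive definite Hessian at $P$, grows linearly away from $\delta_a$, and is positive elsewhere. So every adapted function that is $C^2$-close to $G$ is positive except at $P$ and $\delta_a$.

Approximate $G$ by an element of $\mathcal L$. Make that element adapted by adding small multiples of approximations to the functions $\xi(a')-\xi_0(a')$ and $|\xi-\xi_0|^2$. This solves a nonsingular linear system, so the result depends continuously on $P$ and on the finitely many $\omega$ involved. This gives property b). Property a) holds for small $\delta$, because $\omega(a)/\ip P\omega$ is not constant on $\mathcal U$.

\section{Auxiliary results}
\label{appx:aux}
From here on, $c$ and $K$ denote positive constants independent of $n$, which may change from line to line. A quantity is \emph{negligible} if it is $O(e^{-c\log^2n})$.

For any output distribution $q'$ and any $s$, splitting the integral defining $S_f$ at $Me^{-s}q'(y)$ gives
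\begin{equation}
S_f(\pi,M)\le\Prob{\log\frac{W^n(Y|X)}{q'(Y)}>\log M-s}+e^{-s}.\label{eq:threshold}
\end{equation}

\begin{lemma}\label{lem:regular}
Suppose that $\log M\ge nC(\beta)-K\sqrt n$. Replacing the words that are not regular by regular ones lowers $P_{\rm c}$, $S_\rc$ and $S_\mc$ by a negligible amount at most.
\end{lemma}
\begin{proof}
For $P'$ meeting the cost constraint,
\begin{equation}
C(\beta)-I(P',W)=\sigma(P')+D(P'W\|P_{\mathsf Y^\star}),
\end{equation}
where $\sigma(P')=C(\beta)-\sum_aP'(a)D(W(\cdot|a)\|P_{\mathsf Y^\star})$ is affine and nonnegative \cite[Theorem 1]{kv}. The conditions $\sigma(P')=0$ and $P'W=P_{\mathsf Y^\star}$ hold together only at $P$. By Hoffman's bound \cite{hoffman} and Pinsker's inequality, $I(P',W)\le C(\beta)-c|P'-P|^2$.

A type $P'$ that is not regular thus has $nI(P',W)\le nC(\beta)-c\sqrt n\log^2n$. Apply \eqref{eq:threshold} to the part of $\pi$ on this type, with $q'=(P'W)^n$ and $s=\log^2n$. The information density has exponential tails, uniformly in $P'$, so Chernoff's bound with parameter $n^{-1/2}$ makes the result negligible. Finally, $f$ is subadditive and there are polynomially many types.
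\end{proof}

Now let $\pi$ be as in Section~\ref{sec:asymptotic}. Let $N_{au}$ count the positions where $(x_j,y_j)=(a,u)$, and let $N_a=\sum_uN_{au}$. Call $(x,y)$ \emph{typical} if $|N_{au}-N_aW(u|a)|\le\sqrt n\log n$ for all $a,u$.

Fix $a,a'\in\A^\star$ and $u,v\in\B_0$ for which \eqref{eq:cross} is some $\Delta_1\ne0$. Pair $cn$ positions of $X$ carrying $a$ with positions carrying $a'$. Outside an event of negligible probability, $(X,Y)$ is typical and a positive fraction of these pairs have the outputs $u,v$ in some order. Call $y$ \emph{good} if the exceptional event has probability at most $1/n$ given the type of $y$. Then $Y$ is good except with negligible probability.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[a)]
\item For good $y$ and all $t$,
\begin{equation}
\Prob{t\le h(X,Y)\le t+1\,|\,Y=y}\le K/\sqrt n,
\end{equation}
and $\lambda_t(y)\le Ke^{-t}$.
\item Changing $y_j$ from $u$ to $v$, both in $\B_0$, changes each height by $O(1)$. If $y$ is good, the change is $\log\frac{w_v(x_j)}{w_u(x_j)}+O(\eta_n)$.
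\item Moving one count from $N_{au}$ to $N_{av}$, with $a\in\A^\star$ and $u,v\in\B_+$, multiplies the probability of a joint type by $1+O(n^{-1/2}\log n)$. This holds whenever the counts are within $2\sqrt n\log n$ of their means.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Condition on everything except the order of the outputs in the pairs described above. This fixes the type of $Y$, and
\begin{equation}
h(X,Y)=\text{const}+\Delta_1B,\label{eq:binomial}
\end{equation}
where $B$ is binomial with variance of order $n$. This gives the first bound. The second follows from $\lambda_t(y)=\sqrt n\,\E{e^{-h}1\{h>t\}|Y=y}$.

b) The ratio of the new value of $q$ to the old one is $\E{W(v|X_j)/W(u|X_j)\,|\,Y=y}$, which is bounded above and below. By permutation invariance, the law of $X_j$ given $Y=y$ is the conditional mean of $N_{\cdot u}/\sum_aN_{au}$. For good $y$ this is $\Phi_u+O(\eta_n)$, so the ratio is $P_{\mathsf Y^\star}(v)/P_{\mathsf Y^\star}(u)+O(\eta_n)$.

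c) The factor is $N_{au}W(v|a)/((N_{av}+1)W(u|a))$.
\end{proof}

For a code, define a measure on pairs $(m,y)$ by
\begin{equation}
\MM(m,y)=\frac{\sqrt n}MW^n(y|x_m)=q(y)e^{h_m(y)}.\label{eq:M}
\end{equation}
Under $\MM/\sqrt n$, the joint type of $(x_m,y)$ has the same law as that of $(X,Y)$. By Lemma~\ref{lem:basic}a), for fixed $d$,
\begin{gather}
\MM\{t\le h_m\le t+1\}\le K\quad\text{for all }t,\label{eq:slice}\\
\E{\#\{m\colon h_m(Y)\ge-d\}}\le Ke^d.\label{eq:count}
\end{gather}
Moreover, with probability $1-o(1)$, all the codewords counted in \eqref{eq:count} are typical with $Y$.

\section{Pairs of competing codewords}
\label{appx:pairs}
Fix a sequence of codes with regular codewords.

\begin{defn}
A distribution $\tau$ on $\A^k\times\B$ is \emph{present} if there is $H$ such that, for every $\delta>0$, the following event has positive upper limit of probability: some $k$ codewords have heights at least $-H$ at $Y$, and their joint type with $Y$ is within $\delta$ of $\tau$.
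\end{defn}

Write $\tau_u$ for the conditional law of the $k$ inputs given the output $u$. Each one-dimensional marginal of $\tau_u$ is $\Phi_u$. By compactness, for fixed $H$ and $k$, with probability $1-o(1)$ all $k$-tuples of heights at least $-H$ have types within $o(1)$ of present types.

For $u,v\in\B_0$ and a fixed integer $T$, let $Y_0\sim q$. Obtain $Y_T$ by changing $u$ to $v$ at $T$ positions chosen uniformly among those where $Y_0$ equals $u$. Both laws are permutation invariant. By Lemma~\ref{lem:basic}c), the law of $Y_T$ is within $o(1)$ of $q$ in total variation. Given $Y_T$, the changed positions are uniform among those where $Y_T$ equals $v$.

\begin{lemma}\label{lem:selection}
If $\tau$ is present and $u,v\in\B_0$, then
\begin{equation}
D(\tau_v\|\tau_u)\le kD(\Phi_v\|\Phi_u).
\end{equation}
\end{lemma}
\begin{proof}
Let $D_0=D(\Phi_v\|\Phi_u)$. Fix $\delta$, and let $n\to\infty$ along a subsequence, followed by $T\to\infty$. With probability bounded away from zero, $Y_T$ has a $k$-tuple of heights at least $-H$ whose type is within $\delta$ of $\tau$.

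By the law of large numbers, the type of this tuple on the $T$ changed positions is within $O(\delta)$ of $\tau_v$. By Lemma~\ref{lem:basic}b), its heights at $Y_0$ are then at least $-T(D_0+O(\delta))$. By \eqref{eq:count} and Markov's inequality, with probability tending to one, at most $N=e^{T(D_0+O(\delta))}$ codewords are that high at $Y_0$.

Given $Y_0$, a fixed tuple of type near $\tau$ has such a type on the changed positions with probability at most
\begin{equation}
(T+1)^{|\A|^k}e^{-Td_\delta}+o(1).
\end{equation}
Here $d_\delta$ is the infimum of the relative entropy over $O(\delta)$-neighborhoods of $\tau_v$ and $\tau_u$. A union bound over the $N^k$ tuples yields $d_\delta\le k(D_0+O(\delta))$. Let $\delta\to0$ and use lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $\tau$ be present with $k=2$. Then either $\tau_u=\Phi_u\times\Phi_u$ for all $u\in\B_0$, or $\tau_u$ is supported on the diagonal for all $u\in\B_0$.
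\end{lemma}
\begin{proof}
Fix a small $\rho>0$, and then a small $r>0$. Let $L=n^{1/8}$. A \emph{state} is a pair $\omega=(m,y)$ in the support of $\MM$; write $x=x_m$ and $h=h_m(y)$. Give each codeword $m'$ the weight
\begin{equation}
\varpi(m')=\exp\Big(h_{m'}(y)-\sqrt n\,\big(|\tau_{m'}-\tau|-\rho\big)^+\Big),
\end{equation}
where $\tau_{m'}$ is the joint type of $(x,x_{m'},y)$. Define $F(\omega)=\log\sum_{m'}\varpi(m')$. For $y_j\in\B_0$, define a distribution $\mu_j$ on $\A$ by
\begin{equation}
\mu_j(a)\propto\frac1{w_{y_j}(a)}\sum_{m'\colon x_{m',j}=a}\varpi(m').\label{eq:cavity}
\end{equation}

Changing one output within $\B_0$ changes $F$ by $O(1)$ and each $\mu_j(a)$ by a bounded factor. If $y$ is good, changing $y_j$ from $u$ to $v$ changes $F$ by
\begin{equation}
\log\frac{\ip{\mu_j}{w_v}}{\ip{\mu_j}{w_u}}+O(\eta_n).\label{eq:increment}
\end{equation}
Outputs that are not good will contribute only negligible terms, which we omit.

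Call a position with $x_j\in\A^\star$ and $y_j\in\B_0$ \emph{tied} if $|\mu_j-\delta_{x_j}|\le r$, \emph{free} if $|\mu_j-P|\le r$, and \emph{undecided} otherwise. Let $e(\omega)$ be the number of undecided positions divided by $n$.

\emph{Step 1: undecided positions are rare.} We claim that
\begin{equation}
\MM\big[e\,1\{|h|\le L,\,|F|\le L\}\big]\le K_r.\label{eq:defect}
\end{equation}
Let $\chi$ and $\phi'$ be smooth, nonnegative, compactly supported functions equal to $1$ on $[-1,1]$. Let $\phi$ be a primitive of $\phi'$, and put $\Gamma=\chi(h/L)\phi(F/L)$. By \eqref{eq:slice}, $\MM|\Gamma|=O(L)$.

Fix $a\in\A^\star$ and $u\in\B_0$. Let $J$ be the set of positions where $(x_j,y_j)=(a,u)$, and let $\omega^{j\to v}$ be $\omega$ with $y_j$ replaced by $v$. For $v\in\B_0$,
\begin{align}
\MM\Big[\sum_{j\in J}\Gamma(\omega^{j\to v})\Big]&=\frac{W(u|a)}{W(v|a)}\MM[N_{av}\Gamma]\notag\\
&=W(u|a)\MM[N_a\Gamma]+O(L\sqrt n\log n).\label{eq:shift}
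\end{align}
The main term does not depend on $v$. On the other hand, Taylor's formula and \eqref{eq:increment} give
\begin{align}
\sum_vc_{a,v}\Gamma(\omega^{j\to v})={}&\frac1L\chi(h/L)\phi'(F/L)g_a(\mu_j)\notag\\
&+O(L^{-2}+\eta_n/L),\label{eq:taylor}
\end{align}
where the error vanishes unless $|h|\le KL$. The term involving $\chi'$ has dropped out because $g_a(\delta_a)=0$.

Multiply \eqref{eq:shift} by $c_{a,v}$, sum over $v$, and compare with \eqref{eq:taylor}. This yields
\begin{align}
&\MM\Big[\chi(h/L)\phi'(F/L)\frac1n\sum_{j\in J}g_a(\mu_j)\Big]\notag\\
&\qquad=O(1+L\eta_n+L^2n^{-1/2}\log n)=O(1).
\end{align}
By rigidity and compactness,
\begin{equation}
g_a(\mu_j)\ge c_r1\{j\text{ undecided}\}-K_r\mu_j(\A\setminus\A^\star).
\end{equation}
Since all codewords are regular, $\frac1n\sum_j\mu_j(\A\setminus\A^\star)=O(\eta_n)$. The last term therefore contributes $O(L\eta_n)=o(1)$. Summing over $a$ and $u$ proves \eqref{eq:defect}.

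\emph{Step 2: moves and scales.} Choose $a_0\in\A^\star$ and $u_0,v_0\in\B_0$ with $\Delta_0=\log\frac{w_{u_0}(a_0)}{w_{v_0}(a_0)}>0$. A \emph{descent} changes the output to $v_0$ at a uniformly chosen position of class $(a_0,u_0)$. It lowers $h$ by $\Delta_0+O(\eta_n)$.

Now fix any $a\in\A^\star$ and $u\in\B_0$, and choose $v\in\B_0$ with $\Delta=\log\frac{w_v(a)}{w_u(a)}\ne0$. A \emph{swap} exchanges the outputs at uniformly chosen positions $j$ of class $(a,u)$ and $j'$ of class $(a,v)$. It preserves the joint type and is reversible with respect to $\MM$. By Lemma~\ref{lem:basic}c), a total of $O(L)$ descents and swaps applied to $\MM$, restricted to typical states, produces a measure that is at most $2\MM$.

For a large constant $H'$, let $\Sigma_s=\{|h+s\Delta_0|\le H'\}$ and
\begin{equation}
E_s=\MM\big[e\,1\{\Sigma_s,\,|F|\le L\}\big].
\end{equation}
By \eqref{eq:defect}, $\sum_{s\le2\sqrt L}E_s=O(1)$. The number of integers of the form $D=\lceil\log n\rceil^{3^i}$ with $D^3\le\sqrt L$ tends to infinity. So we can choose such a $D$, and then $s_1\in[D^3,2D^3]$, with
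\begin{equation}
\sum_{s=D}^{2D^3}E_s=o(1),\qquad E_{s_1}=o(D^{-3}).\label{eq:scales}
\end{equation}
Put $t=2D^3$.

\emph{Step 3: a set of states of positive measure.} Let $\G_0$ be the set of typical states such that
\begin{itemize}
\item $|h|\le H$ and $\sum_{m'}e^{h_{m'}(y)}\le n$;
\item some $m'$ has $h_{m'}(y)\ge-H$ and $|\tau_{m'}-\tau|\le\rho$.
\end{itemize}
We have $\E{\sum_{m'}e^{h_{m'}(Y)}}=\sqrt n$, and $\tau$ is present. By \eqref{eq:M} and \eqref{eq:count}, after enlarging $H$ we have $\MM(\G_0)\ge c$ along a subsequence.

Let $\G$ be the set of states reached from $\G_0$ by $D$ descents. Then $\MM(\G)\ge c$ and $\G\subseteq\Sigma_D$. Since $D\ge\log n$, on $\G$ we have
\begin{equation}
|F|\le K_1D,\qquad\sum_{m'}e^{h_{m'}(y)}\le e^{K_1D}.\label{eq:onG}
\end{equation}

Start from $\omega_0$ with measure $\MM$ restricted to $\G$, and let $\omega_i$ be the state after $i$ swaps. Put $p(\omega_0)=\Prob{\omega_t\in\G|\omega_0}$. Since $t$ is even, reversibility and the Cauchy--Schwarz inequality give
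\begin{equation}
\MM[p\,1_\G]\ge\MM(\G)^2/\MM(\Sigma_D)\ge c.\label{eq:return}
\end{equation}
This constant depends on $\rho$ but not on $r$.

\emph{Step 4: the tied positions do not change.} With probability $1-o(1)$, all positions used below are distinct, and so the moves commute. We may then pass from $\omega_0$ to $\omega_t$ in three legs:
\begin{itemize}
\item make $s_1-D$ descents;
\item make the $t$ swaps;
\item undo the descents.
\end{itemize}
Read backwards, the third leg is a sequence of descents from $\omega_t$. Every state on this path has law at most $2\MM$, lies in the corresponding $\Sigma_s$, and has $|F|\le L$. By \eqref{eq:scales}, the integral of the sum of $e$ along the path is at most
\begin{equation}
4\sum_{s=D}^{s_1}E_s+2tE_{s_1}=o(1).
\end{equation}

One move changes each $\mu_j$ by bounded factors. For small $r$, a position that is not itself moved therefore cannot pass between tied and free without being undecided. Hence, outside a set of measure $o(1)$, all but $o(n)$ positions have the same status, tied or free, at $\omega_0$ and at $\omega_t$. The same holds for the state halfway through one further swap $\zeta=(j,j')$.

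Applying \eqref{eq:increment} twice, we obtain, outside a set of measure $o(1)$,
\begin{equation}
F(\omega_{t+1})-F(\omega_t)=\Delta\,\xi(\zeta)+O(r),\label{eq:xi}
\end{equation}
where $\xi(\zeta)=1\{j\text{ tied at }\omega_0\}-1\{j'\text{ tied at }\omega_0\}$.

\emph{Step 5: fluctuations.} Condition on $\omega_0$. Up to an error $O(t^2/n)=o(1/D)$ in total variation, the $t+1$ swaps are i.i.d. pairs drawn from the two initial classes. Let $\psi$ clip its argument to $[-2K_1D,2K_1D]$, and let $U=\psi(F(\omega_{t+1}))$.

The centered projections of $U$ on the individual swaps are orthogonal and have the same law. So
\begin{equation}
{\rm Var}\big[\E{U|\omega_0,\zeta}\,\big|\,\omega_0\big]\le\frac{(2K_1D)^2}{t+1}=o(1).\label{eq:var}
\end{equation}
By \eqref{eq:xi}, $\E{U|\omega_0,\zeta}$ equals $\Psi(\Delta\xi(\zeta))$ up to $O(r)+o(1)$ in mean square, where
\begin{equation}
\Psi(s)=\E{\psi(F(\omega_t)+s)|\omega_0}.
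\end{equation}
By \eqref{eq:onG}, $\Psi$ has slope at least $p(\omega_0)$ on $[-|\Delta|,|\Delta|]$.

Let $\theta$ be the fraction of tied positions in class $(a,u)$ at $\omega_0$. Then ${\rm Var}[\xi]\ge\theta(1-\theta)$. Combining this with \eqref{eq:return} and \eqref{eq:var}, we find $\omega_0\in\G$ with $e(\omega_0)=o(1)$ and
\begin{equation}
\theta(1-\theta)\le K_\rho r^2+o(1).\label{eq:theta}
\end{equation}

\emph{Step 6: conclusion.} By \eqref{eq:onG}, the codewords with $|\tau_{m'}-\tau|>2\rho$ carry a fraction at most $e^{2K_1D-\rho\sqrt n}=o(1)$ of the total weight. Draw $m'$ proportionally to its weight. By \eqref{eq:cavity}, at a position of class $(a,u)$ the letter $x_{m',j}$ has law $\delta_a+O(r)$ if the position is tied, and $\Phi_u+O(r)$ if it is free. Therefore
\begin{equation}
\tau_u(\cdot|a)=\theta\delta_a+(1-\theta)\Phi_u+O(\rho+r)+o(1).
\end{equation}
Use \eqref{eq:theta}, and let $n\to\infty$, then $r\to0$, then $\rho\to0$. This shows that $\tau_u(\cdot|a)\in\{\delta_a,\Phi_u\}$ for all $a\in\A^\star$ and $u\in\B_0$.

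Fix $u$, and let $\A_1$ be the set of letters for which the first alternative holds. Since the second marginal of $\tau_u$ is $\Phi_u$, we get $1\{a\in\A_1\}=\Phi_u(\A_1)$ for all $a\in\A^\star$. So $\tau_u$ is either the product or diagonal. If $\tau_u$ were diagonal and $\tau_v$ the product, then $D(\tau_v\|\tau_u)=\infty$, contrary to Lemma~\ref{lem:selection}.
\end{proof}

\section{Proof of Theorem \ref{thm:poisson}}
\label{appx:poisson}
By Lemma~\ref{lem:pairs}, for fixed $d$, with probability $1-o(1)$ the codewords of height at least $-d$ fall into \emph{clusters} with two properties.
\begin{itemize}
\item Two words in the same cluster agree at all but $o(n)$ of the positions whose output is in $\B_0$.
\item Two words in different clusters have type $\Phi_u\times\Phi_u+o(1)$ on the positions with output $u$, for each $u\in\B_0$.
\end{itemize}
Fix $u,v\in\B_0$ with $\Phi_u\ne\Phi_v$, and let $Y_0$ and $Y_T$ be as in Appendix~\ref{appx:pairs}. With probability $1-o(1)$, words in the same cluster agree at all $T$ changed positions.

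\begin{lemma}\label{lem:joint}
If $\tau$ is present and all two-dimensional marginals of $\tau_u$ are products, then $\tau_u=\Phi_u^k$ and $\tau_v=\Phi_v^k$.
\end{lemma}
\begin{proof}
The case $k=2$ is Lemma~\ref{lem:pairs}. Take a counterexample with minimal $k\ge3$. Every $(k-1)$-dimensional marginal of $\tau_u$ and of $\tau_v$ is then a product, while one of the two laws is not.

Fix $i\le k$. Under the law that is not a product, some centered indicator of the $i$th letter has nonzero correlation with a function of the other letters. Evaluated on codewords from different clusters, these centered indicators are asymptotically orthogonal vectors. By Bessel's inequality, once the other $k-1$ codewords are fixed, only $O(1)$ clusters can supply an $i$th codeword giving a type near $\tau$. The bound does not depend on $T$.

The union bound in the proof of Lemma~\ref{lem:selection} therefore has $O(N^{k-1})$ terms rather than $N^k$, and
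\begin{equation}
D(\tau_v\|\tau_u)\le(k-1)D(\Phi_v\|\Phi_u).
\end{equation}
The marginals omitting coordinate $i$ already attain this value. By the chain rule, the conditional law of letter $i$ given the others is the same under $\tau_u$ and $\tau_v$. With $\ell=\Phi_v/\Phi_u$, this means that
\begin{equation}
\tau_v(a_1,\dots,a_k)=\tau_u(a_1,\dots,a_k)\prod_{l\ne i}\ell(a_l).
\end{equation}
Comparing $i=1$ with $i=2$ gives $\ell(a_1)=\ell(a_2)$ almost surely under $\tau_u$. This is impossible, since $a_1$ and $a_2$ are independent and $\ell$ is not constant.
\end{proof}

Fix $t$, $H$ and $T$, and let $p_m=\Prob{h_m(Y_T)>t\,|\,Y_0}$. By Lemma~\ref{lem:basic}b), $p_m=0$ unless $h_m(Y_0)\ge t-KT$. By \eqref{eq:count}, the number of such codewords is bounded in probability.

By Lemma~\ref{lem:joint}, the letters of different clusters at the changed positions are asymptotically jointly independent given $Y_0$. Within a cluster all heights move by the same amount, so only its highest word matters. Hence
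\begin{equation}
\Prob{\max_mh_m(Y_T)\le t\,\Big|\,Y_0}\ge\prod_m(1-p_m)-o(1)\label{eq:product}
\end{equation}
in probability.

Up to $o(1)$, each height performs a random walk with drift $-D(\Phi_u\|\Phi_v)<0$. On the event $\max_mh_m(Y_0)\le H$, which fails with probability at most $Ke^{-H}$, we thus have $\max_mp_m\le\theta_T$ with probability $1-o(1)$, where $\theta_T\to0$ as $T\to\infty$. For $\theta_T\le\frac12$, the product in \eqref{eq:product} is then at least
\begin{equation}
\exp\Big(-\frac{\sum_mp_m}{1-\theta_T}\Big)\ge\exp\Big(-\sum_mp_m\Big)-\theta_T.
\end{equation}

Given the type of $Y_0$, the word $Y_T$ is uniform on its type class, so $\sum_mp_m$ has conditional mean $\lambda_t(Y_T)$. By Jensen's inequality,
\begin{align}
\Prob{\max_mh_m(Y_T)\le t}\ge{}&\E{e^{-\lambda_t(Y_T)}}\notag\\
&-\theta_T-Ke^{-H}-o(1).
\end{align}
Replace $Y_T$ by $Y$ at the cost of $o(1)$. Letting $T\to\infty$ and then $H\to\infty$ gives \eqref{eq:void}.

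For the second claim, subtract \eqref{eq:Sint} from \eqref{eq:Pint}. Outputs that are not good contribute a negligible amount to $P_{\rm c}$. On good type classes, the union bound and Lemma~\ref{lem:basic}a) bound the difference of the integrands from above by
\begin{equation}
e^t\big(\min\{\lambda_t,1\}-1+e^{-\lambda_t}\big)\le e^t\min\{1,Ke^{-2t}\}.\label{eq:dom}
\end{equation}
This is integrable, so the claim follows from \eqref{eq:void} and Fatou's lemma.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sym}}
\label{appx:main}
The next lemma converts $o(n^{-1/2})$ in probability into $o(1)$ in $\log M$.

\begin{lemma}\label{lem:slope}
Let $\pi$ be permutation invariant and supported on regular words. Suppose that $\log M\ge nC(\beta)-K\sqrt n$ and $S_\rc(\pi,M)\ge1-\epsilon-o(1)$. Then, for every fixed $\alpha>0$,
\begin{equation}
S_\rc(\pi,e^{-\alpha}M)\ge S_\rc(\pi,M)+c_\alpha/\sqrt n,\qquad c_\alpha>0.
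\end{equation}
\end{lemma}
\begin{proof}
Write $h=h(X,Y)$. By \eqref{eq:threshold}, $\Prob{h>0}\ge1-\epsilon-o(1)$. Except with probability $1/n$, we have $P_{\mathsf Y^\star}^n(Y)\le nq(Y)$, and so
\begin{equation}
h\le\sum_j\log w_{Y_j}(X_j)-\log M+\tfrac32\log n.
\end{equation}
Given $X$, the sum has mean at most $nC(\beta)$ and variance $O(n)$. Hence $\Prob{|h|\le K\sqrt n}\ge c$ for large $K$.

With probability at least $c$, the conditional mean in \eqref{eq:binomial} is therefore $O(\sqrt n)$. The local limit theorem for the binomial distribution gives $\Prob{|h|\le|\Delta_1|}\ge c/\sqrt n$. It follows that $\E{\lambda_t(Y)}\ge c$ for $t$ in a fixed unit interval. On that interval $\lambda_t(y)\le K$ for good $y$.

Replacing $M$ by $e^{-\alpha}M$ replaces $1-e^{-\lambda}$ in \eqref{eq:Sint} by $e^\alpha(1-\exp(-e^{-\alpha}\lambda))$. This is never smaller, and it is larger by at least $c_\alpha\lambda^2$ when $\lambda\le K$.
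\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the achievability part of \cite{kv}, $\log M^\star\ge nC(\beta)-K\sqrt n$. Apply Lemma~\ref{lem:regular} and Theorem~\ref{thm:poisson} to an optimal code. This gives $\pi$ with
\begin{equation}
S_\rc(\pi,M^\star)\ge1-\epsilon-o(n^{-1/2}).
\end{equation}
By Lemma~\ref{lem:slope}, $M_\rc\ge e^{-\alpha}M^\star$ for every $\alpha>0$ and all large $n$. Together with \eqref{eq:sandwich}, this proves \eqref{eq:main1}.

Now let the channel be nonlattice. Along any sequence of good $y$, the measures $\sqrt n\,\Prob{h\in\cdot\,|\,Y=y}$ are locally bounded, by Lemma~\ref{lem:basic}a). Move one count from $N_{au}$ to $N_{av}$ and one from $N_{a'v}$ to $N_{a'u}$. This preserves the type of $y$ and shifts $h$ by minus the number \eqref{eq:cross}.

By Lemma~\ref{lem:basic}c), every vague limit of these measures is invariant under all such shifts. It is therefore a multiple of Lebesgue measure. Thus $\lambda_t(y)=Z(y)e^{-t}+o(1)$, with $Z=\lambda_0$ bounded, uniformly for good $y$ and bounded $t$.

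As $R\to\infty$, the two integrals
\begin{equation}
\int_{-\infty}^Re^t\big(1-e^{-Ze^{-t}}\big)dt,\qquad\int_{-\infty}^Re^{t-\gamma}\min\{Ze^{\gamma-t},1\}dt
\end{equation}
both equal
\begin{equation}
Z(R-\log Z+1-\gamma)+o(1).\label{eq:euler}
\end{equation}
The difference of the corresponding integrands in \eqref{eq:Sint} is dominated as in \eqref{eq:dom}. Hence
\begin{equation}
S_\rc(\pi,M)=S_\mc(\pi,e^\gamma M)+o(n^{-1/2}).\label{eq:equiv}
\end{equation}

Apply \eqref{eq:equiv} to an optimal $\pi$ for $M_\mc$, made regular by Lemma~\ref{lem:regular}, and then apply Lemma~\ref{lem:slope}. This gives $M_\rc\ge e^{-\gamma-\alpha}M_\mc$. Applying the same two steps in the opposite order to an optimal $\pi$ for $M_\rc$ gives $M_\mc\ge e^{\gamma-\alpha}M_\rc$. This proves \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
A nonlattice symmetric channel has at least four likelihood ratios, so it is rigid. By concavity and symmetry, the uniform $\pi$ maximizes $S_\rc$. Its mass outside the regular words is negligible.

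Take $\log M=nC-\sqrt{nV}z+O(\log n)$. Given $Y$, the height is a sum of independent terms. The nonlattice local limit theorem \cite{stone} gives $\lambda_t(Y)=Ze^{-t}+o(1)$ in probability, where
\begin{equation}
Z=\frac{e^{-U^2/2}}{\sqrt{2\pi V_{\rm r}}},\qquad U=\frac{\E{h|Y}}{\sqrt{nV_{\rm r}}}.
\end{equation}
We also have
\begin{equation}
\sqrt n\,\Prob{h>0}=\E{\lambda_0(Y)+\int_0^\infty e^t\lambda_t(Y)dt}.
\end{equation}
Subtracting this from \eqref{eq:Sint} and using \eqref{eq:euler},
\begin{equation}
S_\rc=\Prob{h>0}-\frac{\E{Z\log Z+\gamma Z}+o(1)}{\sqrt n}.\label{eq:expansion}
\end{equation}

By the central limit theorem, $U$ is asymptotically Gaussian with mean $z\sqrt{V/V_{\rm r}}$ and variance $V/V_{\rm r}-1$. Consequently,
\begin{equation}
\E Z\to\frac{e^{-z^2/2}}{\sqrt{2\pi V}},\qquad\frac{\E{ZU^2}}{\E Z}\to1+\frac{V_{\rm r}}V(z^2-1).
\end{equation}
By the Edgeworth expansion \cite[Ch.~XVI.4]{feller}, the $\epsilon$-quantile of $\sum_j\imath(X_j;Y_j)$ is
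\begin{equation}
nC-\sqrt{nV}z+\frac{\mu_3}{6V}(z^2-1)+o(1).
\end{equation}
Near that point, the distribution function has slope $(\E Z+o(1))/\sqrt n$ on bounded intervals. Setting \eqref{eq:expansion} equal to $1-\epsilon$, solving for $\log M$, and using \eqref{eq:main1} completes the proof.
\end{proof}

\end{document}
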